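\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\title{Groups with locally finite algebraic closure\\ have only singular mixed identities}
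\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a group acting on an infinite set with locally finite algebraic closure has only singular mixed identities. This settles the conjecture of Bodirsky, Schneider, and Thom for all oligomorphic permutation groups, and it contains the theorem of Marimon and Pinsker on actions with no algebraicity.

More generally, it suffices that the action preserve a non-trivial closure operator with a Neumann-type property and a weak form of exchange. In particular, the general theorem of Marimon and Pinsker on pregeometries holds without modularity. A separate argument gives the same conclusion for every locally Roelcke precompact Polish group that is not locally compact.
\end{abstract}

\section{Introduction}\label{sect:intro}

An equation over a group $G$ is given by a word $w(x_1,\dots,x_r)$ in variables and constants from $G$. If every tuple in $G^r$ solves $w=1$, then $w$ is a \textbf{mixed identity} of $G$; a mixed identity without constants is a \textbf{law}. Deleting the constants of $w$ leaves an element of the free group, and $w$ is called \textbf{singular} or \textbf{regular} according to whether or not this element is trivial. Even very rich groups can have singular mixed identities: $\Sym(\mathbb N)$ satisfies $[\tau,x]^6=1$ for any transposition $\tau$. Regular words are expected to behave differently. For instance, every regular equation is conjectured to be solvable in some overgroup~\cite[Conjecture 1.1]{KT}.

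It is therefore natural to ask which groups have no regular mixed identity. This question and its quantitative versions have been studied for symmetric groups~\cite{ST}, for linear groups~\cite{BrST}, and for simple locally finite groups~\cite{BEST}. An action $G\acts\Omega$ on a countably infinite set is \textbf{oligomorphic} if $G$ has only finitely many orbits on $\Omega^n$ for each $n$. Groups with such an action satisfy no non-trivial law, by a theorem of Macpherson~\cite{Mac}. Bodirsky, Schneider, and Thom proposed the following strengthening.

\begin{conjecture}[{\cite[Conjecture 1]{BST}}]\label{conj}
A group with an oligomorphic action has no regular mixed identity.
\end{conjecture}

They verified the conjecture for a number of groups, among them $\Sym(\mathbb N)$ and $\GL(\aleph_0,\mathbb F_q)$. For arbitrary oligomorphic groups they excluded mixed identities under restrictions on the constants standing between a variable and its inverse.

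The strongest general results we know of are those of Marimon and Pinsker~\cite{MP}. For a finite set $B\subseteq\Omega$, the \textbf{algebraic closure} $\acl(B)$ is the union of the finite orbits of the pointwise stabiliser $G_B$. Marimon and Pinsker exclude regular mixed identities when the action has \textbf{no algebraicity}, that is, when $\acl(B)=B$ for all finite $B$~\cite[Theorem A]{MP}. More generally, they do so when $G$ preserves an infinite-dimensional modular pregeometry with what they call the higher Neumann property~\cite[Theorem 3.8]{MP}. This does not settle Conjecture~\ref{conj}: in an oligomorphic action $\acl$ need not be a pregeometry, and if it is one, it need not be modular.

What oligomorphicity does guarantee is that $\acl$ is \textbf{locally finite}, meaning that finite sets have finite algebraic closure. This was known to rule out regular \emph{semigroup} mixed identities, in which no inverses of variables occur~\cite[Corollary 4.8]{NGMP}. We show that it suffices for all words.

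\begin{thmx}[Corollary~\ref{cor:locfin}]\label{thm:A}
Let $G$ act on an infinite set $\Omega$ with locally finite algebraic closure. Then, for every regular word $w$ with constants in $G$, the set
\[
\{(g_1,\dots,g_r)\in G^r\mid w(g_1,\dots,g_r)\neq1\}
\]
is dense in $G^r$ for the topology of pointwise convergence. In particular, $G$ has only singular mixed identities, and Conjecture~\ref{conj} is true.
\end{thmx}

Besides the actions with no algebraicity, Theorem~\ref{thm:A} covers:
\begin{itemize}
\item the automorphism group of every countably infinite $\omega$-categorical structure, including $\omega$-categorical groups and rings and the $\omega$-categorical Hrushovski constructions;
\item the automorphism group of every infinite Fra\"iss\'e limit of a class of finite structures with strong amalgamation. The language may be infinite and may contain function symbols, and $\acl(B)$ is the substructure generated by $B$;
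\item all dense subgroups of these groups, and all their overgroups in $\Sym(\Omega)$.
\end{itemize}

We deduce Theorem~\ref{thm:A} from a result on a $G$-invariant closure operator $\cl$. We call $\cl$ \textbf{Neumann} if, for finite $B$ and $a\notin\cl(B)$, the orbit $G_B\cdot a$ is never contained in the closure of a finite set. We also use an axiom that we call \textbf{weak exchange} (Definition~\ref{def:axioms}). It holds in every pregeometry, and also whenever the closure of a finite set contains no infinite ascending chain of closed sets.

\begin{thmx}[Theorem~\ref{thm:main}]\label{thm:B}
Let $G\acts\Omega$ preserve a Neumann closure operator $\cl$ with weak exchange such that $\cl(\emptyset)\neq\Omega$. Then the non-solutions of every regular equation over $G$ are dense in $G^r$.
\end{thmx}

Theorem~\ref{thm:B} contains~\cite[Theorem 3.8]{MP} and relaxes its hypotheses in three ways (Corollary~\ref{cor:pregeom}). Modularity is dropped, exchange is replaced by weak exchange, and the higher Neumann property, which concerns finitely many translates of a point at once, is needed only for the point itself. For example, the theorem applies to $\Aut(\mathbb C)$ with field-theoretic algebraic closure, which is neither modular nor locally finite.

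The proof builds on three existing ideas. The first is the point-by-point construction of a non-solution, used for laws in~\cite{Mac,Abert} and for words with constants in~\cite[\S2.2]{BST}. The second is to shorten a word by cancelling constants of small support or small rank, as is done for symmetric and linear groups in~\cite{ST,BrST,BST}. The third is to pass to a small open set on which the constants behave uniformly, as in the treatment of micro-supported actions in~\cite[\S5]{MP}. Our contribution is a dichotomy on orbits of point stabilisers (Lemma~\ref{lem:dichotomy}), together with a cancellation that is valid up to interalgebraicity (Lemma~\ref{lem:cancel}). These allow the three ideas to be combined with no assumption on the constants.

Conjecture~\ref{conj} can also be extended in a topological direction. Closed oligomorphic groups are Roelcke precompact and non-compact. So are the unitary group of $\ell^2$ and the isometry group of the Urysohn sphere~\cite{BYT}, which are connected and hence have no non-trivial continuous action on a discrete set. Our last theorem treats all of these at once, in the wider setting of the locally Roelcke precompact groups of Zielinski~\cite{Zie}.

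\begin{thmx}[Theorem~\ref{thm:roelcke}]\label{thm:C}
Let $G$ be a locally Roelcke precompact Polish group that is not locally compact. Then the non-solutions of every regular equation over $G$ are dense in $G^r$. In particular, a Roelcke precompact Polish group with a regular mixed identity is compact.
\end{thmx}

The proof of Theorem~\ref{thm:C} uses Ramsey's theorem and an invariant order on the free group. It gives a second, independent proof of Conjecture~\ref{conj}.

\section{Preliminaries}\label{sect:prelims}

\subsection{Mixed identities}

\begin{definition}
Let $F_r$ be the free group on $x_1,\dots,x_r$. A \textbf{word} with constants in $G$ is an element $w\in G*F_r$. It has an \textbf{expression}
\begin{equation}\label{eq:word}
w=\gamma_n\,x_{\iota_n}^{\epsilon_n}\,\gamma_{n-1}\cdots\gamma_1\,x_{\iota_1}^{\epsilon_1}\,\gamma_0
\end{equation}
of some \textbf{length} $n\geq0$, where $\gamma_j\in G$, $\iota_j\in\{1,\dots,r\}$ and $\epsilon_j\in\{1,-1\}$. An index $0<j<n$ is \textbf{critical} if $\iota_{j+1}=\iota_j$ and $\epsilon_{j+1}=-\epsilon_j$. We allow $\gamma_j=1$ even at critical indices. The \textbf{content} $\ct(w)$ is the image of $w$ under the retraction $G*F_r\to F_r$ that sends $G$ to $1$, and $w$ is \textbf{regular} if $\ct(w)\neq1$.
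\end{definition}

\begin{notation}\label{not:words}
We write $w(\bar g)$ for the value of $w$ at $\bar g\in G^r$, and $\bar1$ for $(1,\dots,1)$. Given~\eqref{eq:word} and $0\leq j\leq n$, we put
\[
w_j:=\gamma_j\,x_{\iota_j}^{\epsilon_j}\cdots\gamma_1\,x_{\iota_1}^{\epsilon_1}\,\gamma_0,
\qquad
\xi_j:=w_j(\bar1)=\gamma_j\cdots\gamma_0 .
\]
For $\bar f\in G^r$, the word $w^{\bar f}$ results from substituting $f_ix_i$ for each $x_i$. It has the same content as $w$, and $w^{\bar f}(\bar p)=w(f_1p_1,\dots,f_rp_r)$.
\end{notation}

\subsection{Group actions}

Groups act on the left, not necessarily faithfully. The \textbf{topology of pointwise convergence} of $G\acts\Omega$ has as a basis the cosets $fG_B$, where $f\in G$ and $B\subseteq\Omega$ is finite. Powers of $G$ carry the product topology. Word maps are continuous, which we shall use in the following form.

\begin{fact}\label{fact:cont}
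For every word $w$ and every finite $A\subseteq\Omega$ there is a finite $B\subseteq\Omega$ such that $w(\bar p)\in w(\bar1)\,G_A$ for all $\bar p\in G_B^r$.
\end{fact}
\begin{proof}
Take $B:=\bigcup_{j\leq n}\xi_jA$. For $a\in A$ and $\bar p\in G_B^r$, induction on $j$ gives $w_j(\bar p)a=\xi_ja$.
\end{proof}

\subsection{Closure operators}

A \textbf{closure operator} on $\Omega$ is an inclusion-preserving map $\cl\colon\mathcal P(\Omega)\to\mathcal P(\Omega)$ with $A\subseteq\cl(A)=\cl(\cl(A))$ for all $A$. Its values are the \textbf{closed} sets. It is \textbf{$G$-invariant} if $\cl(gA)=g\cl(A)$ for all $g\in G$ and $A\subseteq\Omega$. We abbreviate $\cl(A\cup\{a\})$ by $\cl(A,a)$.

The operator has \textbf{finite character} if the closure of any set is the union of the closures of its finite subsets. It is a \textbf{pregeometry} if it has finite character and satisfies \textbf{exchange}: $b\in\cl(B,a)\setminus\cl(B)$ implies $a\in\cl(B,b)$. For any action, $\acl$ is a $G$-invariant closure operator once it is extended to infinite sets by finite character.

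We call a subset of $\Omega$ \textbf{bounded} if it lies in the closure of a finite set. A pregeometry is \textbf{infinite-dimensional} if $\Omega$ is unbounded.

\begin{definition}\label{def:axioms}
Let $\cl$ be a $G$-invariant closure operator on $\Omega$.
\begin{itemize}
\item It is \textbf{Neumann} if $G_B\cdot a$ is unbounded whenever $B$ is finite and $a\notin\cl(B)$.
\item It has \textbf{weak exchange} if, whenever $B$ is finite and $a\notin\cl(B)$, there is a finite $D\supseteq B$ such that $a\notin\cl(D)$ and
\begin{equation}\label{eq:we}
a\in\cl(D,b)\quad\text{for all }b\in\cl(B,a)\setminus\cl(D).
\end{equation}
\end{itemize}
\end{definition}

Exchange implies weak exchange, with $D=B$.

\begin{notation}
For finite $D$ we write $a\sim_Db$ if $\cl(D,a)=\cl(D,b)$. This is an equivalence relation on $\Omega$. By $G$-invariance, $a\sim_Db$ implies $ga\sim_{gD}gb$ for all $g\in G$.
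\end{notation}

\section{Proof of the Main Theorem}\label{sect:proof}

In this section we fix an action $G\acts\Omega$ and a $G$-invariant Neumann closure operator $\cl$ with weak exchange.

\subsection{Strategy and notation}

We want to define the values of the variables along the trajectory of a point through $w$, so that there is a free choice at every step. The only obstacle is a subword $x^{-\epsilon}\gamma x^{\epsilon}$. After we have chosen the image $b$ of a point under $x^\epsilon$, the point $\gamma b$ may lie in the closure of $b$ and earlier points, and then the next step is constrained.

We therefore restrict the starting point to a suitable orbit of a stabiliser, and keep the variables close to the identity. We can then arrange that, for each such $\gamma$, either the obstacle can always be avoided, or $\gamma b\sim_Db$ for all relevant $b$ and one fixed finite set $D$. In the second case we delete the two letters around $\gamma$. This preserves the content, and it changes the end of the trajectory only within an equivalence class. Such a change could affect whether the trajectory returns to its starting point, but not whether its possible endpoints form a bounded set. So we run the induction on the latter property.

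\begin{definition}
A \textbf{cell} is a set of the form $U=G_B\cdot a$, where $B$ is finite and $a\notin\cl(B)$. We call any such $B$ a \textbf{base} of $U$.
\end{definition}

\begin{lemma}\label{lem:cells}
Let $U$ be a cell with base $B$.
\begin{enumerate}
\item $U$ is unbounded, $G_B$-invariant, and disjoint from $\cl(B)$.
\item For every $\gamma\in G$, the set $\gamma U$ is a cell with base $\gamma B$.
\item For every finite $C$, some cell $V\subseteq U$ has a base containing $C$. In particular, $V\cap\cl(C)=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) holds because $\cl$ is Neumann and $G_B$ preserves $\cl(B)$. Item (2) follows from $\gamma G_B\cdot a=G_{\gamma B}\cdot\gamma a$ and $G$-invariance. For (3), use (1) to pick $a'\in U\setminus\cl(B\cup C)$, and let $V:=G_{B\cup C}\cdot a'$.
\end{proof}

\begin{definition}\label{def:escape}
A word $w$ \textbf{escapes} on a cell $U$ if for every finite $B\subseteq\Omega$ there is $a\in U$ such that
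\[
w(G_B^r)\cdot a:=\{w(\bar p)a\mid\bar p\in G_B^r\}
\]
is unbounded.
\end{definition}

Enlarging $B$ can only shrink $w(G_B^r)\cdot a$, so it suffices to consider sets $B$ containing a given finite set. A word that escapes on a cell also escapes on every larger cell.

\begin{definition}
Let $\gamma\in G$ and let $U$ be a cell. We say that $\gamma$ is
\begin{itemize}
\item \textbf{free} on $U$ if for every cell $V\subseteq U$ and every finite $C$ there is $a\in V$ with $\gamma a\notin\cl(C,a)$;
\item \textbf{inert} on $U$ if there is a finite $D$ such that $\gamma a\sim_Da$ for all $a\in U$.
\end{itemize}
\end{definition}

Both properties pass to smaller cells. Failing to be free is a local version of being \emph{slender} in the sense of~\cite{BST}. Inertness asks in addition that the dependence between $a$ and $\gamma a$ go both ways.

\subsection{The dichotomy, and the induction on words}

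\begin{lemma}\label{lem:dichotomy}
Let $\gamma\in G$ and let $U$ be a cell. Then $\gamma$ is free on $U$, or $\gamma$ is inert on some cell contained in $U$.
\end{lemma}
\begin{proof}
Suppose that $\gamma$ is not free on $U$. Then there are a cell $V\subseteq U$ and a finite set $C$ such that $\gamma c\in\cl(C,c)$ for all $c\in V$. By Lemma~\ref{lem:cells}(3) we may assume that $V=G_B\cdot a$, where $B\supseteq C$ is finite and $a\notin\cl(B)$.

Let $D\supseteq B$ be given by weak exchange for $B$ and $a$. Then $V':=G_D\cdot a$ is a cell contained in $V$. Applying the elements of $G_D$ to~\eqref{eq:we}, we obtain
\begin{equation}\label{eq:we2}
c\in\cl(D,b)\quad\text{for all }c\in V'\text{ and all }b\in\cl(B,c)\setminus\cl(D).
\end{equation}
By Lemma~\ref{lem:cells}(3) there is a cell $V''\subseteq V'$ disjoint from $\cl(\gamma^{-1}D)$. Let $c\in V''$. Then $\gamma c\notin\cl(D)$, while $\gamma c\in\cl(B,c)\subseteq\cl(D,c)$ because $c\in V$. Taking $b=\gamma c$ in~\eqref{eq:we2} gives $c\in\cl(D,\gamma c)$. Hence $\gamma c\sim_Dc$, and $\gamma$ is inert on $V''$.
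\end{proof}

The next two lemmas deal with the two sides of the dichotomy.

\begin{lemma}\label{lem:cancel}
Let $s,t$ be words, $\gamma\in G$, $1\leq i\leq r$ and $\epsilon\in\{1,-1\}$. Put
\[
w:=s\,x_i^{-\epsilon}\,\gamma\,x_i^{\epsilon}\,t,\qquad w':=s\,\gamma\,t .
\]
Let $U$ be a cell such that $\gamma$ is inert on $t(\bar1)U$. If $w'$ escapes on $U$, then so does $w$.
\end{lemma}
\begin{proof}
Let $D$ witness that $\gamma$ is inert on the cell $W:=t(\bar1)U$, and put $E:=s(\bar1)D$. Apply Fact~\ref{fact:cont} to $t$ and a base of $U$, and also to $s$ and $D$. This gives a finite set $B_0$ such that
\[
t(\bar p)U=W\quad\text{and}\quad s(\bar p)D=E\qquad\text{for all }\bar p\in G_{B_0}^r .
\]
Enlarge $B_0$ so that it contains $D$ and a base of $W$.

Let $\bar p\in G_{B_0}^r$ and $a\in U$, and write $b:=t(\bar p)a$ and $h:=p_i^\epsilon$. Both $b$ and $hb$ lie in $W$, so $\gamma b\sim_Db$ and $\gamma hb\sim_Dhb$. Since $h$ fixes $D$, it follows that
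\[
h^{-1}\gamma hb\;\sim_D\;b\;\sim_D\;\gamma b .
\]
Applying $s(\bar p)$ gives $w(\bar p)a\sim_Ew'(\bar p)a$. In particular,
\begin{equation}\label{eq:compare}
w'(\bar p)a\in\cl(E,w(\bar p)a).
\end{equation}

Now let $B\supseteq B_0$ be finite, and choose $a\in U$ such that $w'(G_B^r)\cdot a$ is unbounded. If $w(G_B^r)\cdot a$ were contained in $\cl(C)$ for a finite $C$, then~\eqref{eq:compare} would give $w'(G_B^r)\cdot a\subseteq\cl(E\cup C)$. So $w(G_B^r)\cdot a$ is unbounded.
\end{proof}

The following lemma localises the argument of~\cite[\S2.2]{BST} for words without slender critical constants.

\begin{lemma}\label{lem:free}
Let $w$ be as in~\eqref{eq:word} with $n\geq1$, and let $U$ be a cell. If $\gamma_j$ is free on $\xi_{j-1}U$ for every critical index $j$, then $w$ escapes on $U$.
\end{lemma}
\begin{proof}
Write $U_j:=\xi_{j-1}U$ for $1\leq j\leq n$. Let $B$ be a finite set containing a base of each $U_j$, so that each $U_j$ is $G_B$-invariant. Fix $a\in U\setminus\cl(\gamma_0^{-1}B)$. Given a finite set $C$, we shall find $\bar p\in G_B^r$ with $w(\bar p)a\notin\cl(C)$.

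Call a partial map \emph{admissible} if it is the restriction of an element of $G_B$ to a finite superset of $B$. The inverse of an admissible map is admissible. We start with $\pi_1=\dots=\pi_r=\mathrm{id}_B$ and $a_1:=\gamma_0a$, and extend the maps $\pi_i$ in $n$ steps, keeping them admissible. In step $j$ we choose a point $b_j$, add the pair $(a_j,b_j)$ to $\pi_{\iota_j}^{\epsilon_j}$, and set $a_{j+1}:=\gamma_jb_j$. (For $\epsilon_j=-1$ this means adding $(b_j,a_j)$ to $\pi_{\iota_j}$.) We maintain that at the start of step $j$,
\begin{equation}\label{eq:invariant}
a_j\in U_j\setminus\cl\bigl(\dom\pi_{\iota_j}^{\epsilon_j}\bigr).
\end{equation}
For $j=1$ this holds by the choice of $a$.

At the start of step $j$, let $X$ and $Y$ be the domain and range of $\pi_{\iota_j}^{\epsilon_j}$, and let $h\in G_B$ extend this map. By~\eqref{eq:invariant} we have $ha_j\notin\cl(Y)$, so
\[
V:=G_Y\cdot ha_j
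\]
is a cell. Since $B\subseteq Y$, we have $V\subseteq G_B\cdot a_j\subseteq U_j$. Any choice of $b_j\in V$ keeps the maps admissible: if $b_j=gha_j$ with $g\in G_Y$, then $gh\in G_B$ extends the enlarged map. For $j<n$, any such choice also gives $a_{j+1}\in\gamma_jU_j=U_{j+1}$. We now choose $b_j$.

\textbf{Case 1:} $j<n$ and $j$ is critical. After this step the domain of $\pi_{\iota_{j+1}}^{\epsilon_{j+1}}=\pi_{\iota_j}^{-\epsilon_j}$ will be $Y\cup\{b_j\}$. As $\gamma_j$ is free on $U_j$, we can choose $b_j\in V$ with $\gamma_jb_j\notin\cl(Y,b_j)$. This gives~\eqref{eq:invariant} for $j+1$.

\textbf{Case 2:} $j<n$ and $j$ is not critical. After this step the domain of $\pi_{\iota_{j+1}}^{\epsilon_{j+1}}$ will be a finite set $Z$ that does not depend on $b_j$. Indeed, it is unchanged if $\iota_{j+1}\neq\iota_j$, and it is $X\cup\{a_j\}$ otherwise. As $V$ is unbounded, we can choose $b_j\in V\setminus\cl(\gamma_j^{-1}Z)$. Again~\eqref{eq:invariant} holds for $j+1$.

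\textbf{Case 3:} $j=n$. We choose $b_n\in V\setminus\cl(\gamma_n^{-1}C)$.

Finally, extend each $\pi_i$ to some $p_i\in G_B$. Then $p_{\iota_j}^{\epsilon_j}a_j=b_j$ for all $j$, and so $w(\bar p)a=\gamma_nb_n\notin\cl(C)$.
\end{proof}

\begin{prop}\label{prop:escape}
Every regular word escapes on every cell.
\end{prop}
\begin{proof}
We use induction on the length $n$ of an expression~\eqref{eq:word} of the regular word $w$. Regularity forces $n\geq1$. Let $U$ be a cell.

Starting from $V:=U$, we treat the critical indices $j$ one after another. By Lemma~\ref{lem:dichotomy} there is a cell $W\subseteq\xi_{j-1}V$ on which $\gamma_j$ is free or inert, and we replace $V$ by $\xi_{j-1}^{-1}W$. Both properties pass to smaller cells. So we end with a cell $V\subseteq U$ such that, for every critical $j$, the constant $\gamma_j$ is free or inert on $\xi_{j-1}V$. It suffices to show that $w$ escapes on $V$.

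If $\gamma_j$ is free on $\xi_{j-1}V$ for every critical $j$, then Lemma~\ref{lem:free} applies. Otherwise, $\gamma_j$ is inert on $\xi_{j-1}V$ for some critical $j$. Write
\[
w=s\,x_{\iota_j}^{-\epsilon_j}\,\gamma_j\,x_{\iota_j}^{\epsilon_j}\,w_{j-1},
\]
where $s$ is the part of~\eqref{eq:word} from $\gamma_n$ to $\gamma_{j+1}$. The word $w':=s\,\gamma_j\,w_{j-1}$ has the same content as $w$ and has an expression of length $n-2$. By the induction hypothesis it escapes on $V$. Since $w_{j-1}(\bar1)=\xi_{j-1}$, Lemma~\ref{lem:cancel} shows that $w$ escapes on $V$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G\acts\Omega$ preserve a Neumann closure operator $\cl$ with weak exchange such that $\cl(\emptyset)\neq\Omega$. Let $w\in G*F_r$ be regular and let $C\subseteq\Omega$ be finite. Then the set
\[
\{\bar g\in G^r\mid w(\bar g)a\notin\cl(C,a)\text{ for some }a\in\Omega\setminus\cl(C)\}
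\]
is dense in $G^r$ for the topology of pointwise convergence. In particular, $\{\bar g\in G^r\mid w(\bar g)\neq1\}$ is dense, and $G$ has only singular mixed identities.
\end{theorem}
\begin{proof}
Every non-empty open subset of $G^r$ contains a set $\prod_{i=1}^rf_iG_B$ with $B$ finite. A cell exists because $\cl(\emptyset)\neq\Omega$, so by Lemma~\ref{lem:cells}(3) there is a cell $U$ disjoint from $\cl(C)$. The word $w^{\bar f}$ is regular, and so it escapes on $U$ by Proposition~\ref{prop:escape}. Choose $a\in U$ such that $w^{\bar f}(G_B^r)\cdot a$ is unbounded. Then some $\bar p\in G_B^r$ satisfies $w^{\bar f}(\bar p)a\notin\cl(C,a)$, and $\bar g:=(f_1p_1,\dots,f_rp_r)$ is as required. Since $a\in\cl(C,a)$, we have $w(\bar g)\neq1$.
\end{proof}

\begin{remark}
For fixed $a,b\in\Omega$ the condition $w(\bar g)a=b$ is open, so Theorem~\ref{thm:main} can be iterated. Thus, for each $m$, every non-empty open subset of $G^r$ contains some $\bar g$ with $w(\bar g)a_k=b_k$ for $1\leq k\leq m$, where no term of the sequence $a_1,b_1,\dots,a_m,b_m$ lies in the closure of the preceding ones. In~\cite[\S2.2]{BST} such sequences are obtained for oligomorphic groups under restrictions on the critical constants. For regular words those restrictions are therefore unnecessary.
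\end{remark}

\section{Neumann closure operators with weak exchange}\label{sect:examples}

We now check the hypotheses of Theorem~\ref{thm:main} in the settings mentioned in the introduction.

\begin{lemma}\label{lem:acc}
Let $\cl$ be a $G$-invariant closure operator such that, for each finite $A$, the closed subsets of $\cl(A)$ satisfy the ascending chain condition. Then $\cl$ has weak exchange.
\end{lemma}
\begin{proof}
Let $B$ be finite and $a\notin\cl(B)$. Consider the finite sets $D$ with $B\subseteq D\subseteq\cl(B,a)$ and $a\notin\cl(D)$; the set $B$ is one of them. Choose such a $D$ with $\cl(D)$ maximal. If $b\in\cl(B,a)\setminus\cl(D)$, then $\cl(D,b)$ properly contains $\cl(D)$, so maximality forces $a\in\cl(D,b)$.
\end{proof}

\begin{corollary}\label{cor:locfin}
Let $G$ act on an infinite set $\Omega$ with locally finite algebraic closure. Then the conclusions of Theorem~\ref{thm:main} hold with $\cl=\acl$. This applies to every oligomorphic action and to every action with no algebraicity.
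\end{corollary}
\begin{proof}
The bounded sets are exactly the finite sets. Hence $\acl(\emptyset)\neq\Omega$, and $\acl$ is Neumann by its definition. Weak exchange follows from Lemma~\ref{lem:acc}. If the action is oligomorphic and $B$ is finite, then $G_B$ has finitely many orbits on $\Omega$, so $\acl(B)$ is finite. If it has no algebraicity, then $\acl(B)=B$.
\end{proof}

We turn to pregeometries. Following~\cite{MP}, a $G$-invariant pregeometry is \textbf{higher Neumann} if, for all finite $B,C\subseteq\Omega$, all finite $\Sigma\subseteq G$, and all $a$ with $\cl(\{a\})\cap\cl(B)=\cl(\emptyset)$, some $a'\in G_B\cdot a$ satisfies $\cl(\Sigma\cdot a')\cap\cl(C)=\cl(\emptyset)$. It is \textbf{homogeneous} if $G_B$ is transitive on $\Omega\setminus\cl(B)$ for every finite $B$.

\begin{corollary}\label{cor:pregeom}
The conclusions of Theorem~\ref{thm:main} hold for every $G$-invariant infinite-dimensional Neumann pregeometry. This includes all $G$-invariant infinite-dimensional pregeometries that are higher Neumann or homogeneous, whether or not they are modular.
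\end{corollary}
\begin{proof}
Exchange gives weak exchange, and infinite dimension gives $\cl(\emptyset)\neq\Omega$. This proves the first statement. For the second, let $B,C$ be finite and $a\notin\cl(B)$. We need a point of $G_B\cdot a$ outside $\cl(C)$.

In the homogeneous case, any point outside $\cl(B\cup C)$ will do. In the higher Neumann case, note that $\cl(\{a\})\cap\cl(B)=\cl(\emptyset)$: a point $c\notin\cl(\emptyset)$ of this intersection would give $a\in\cl(\{c\})\subseteq\cl(B)$ by exchange. Taking $\Sigma=\{1\}$, we find $a'\in G_B\cdot a$ with $\cl(\{a'\})\cap\cl(C)=\cl(\emptyset)$. As $a'\notin\cl(\emptyset)$, it follows that $a'\notin\cl(C)$.
\end{proof}

For example, let $K$ be an algebraically closed field of infinite transcendence degree over a subfield $k$. Field-theoretic algebraic closure over $k$ is an infinite-dimensional homogeneous pregeometry for $\Aut(K/k)\acts K$. It is not modular, but Corollary~\ref{cor:pregeom} applies.

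\begin{remark}
The Neumann property cannot be omitted from Theorem~\ref{thm:main}, nor local finiteness from Theorem~\ref{thm:A}. Let $\mathbb Z^{\mathbb N}$ act on $\mathbb N\times\mathbb Z$ by translating each fibre separately. Then $\acl(B)$ is the union of the fibres meeting $B$, so $\acl$ is an infinite-dimensional pregeometry. Yet the group satisfies the regular identity $[x_1,x_2]=1$. Weak exchange was used only in Lemma~\ref{lem:dichotomy}, and we do not know whether it can be omitted from Theorem~\ref{thm:main}.
\end{remark}

\section{Locally Roelcke precompact groups}\label{sect:roelcke}

The proof of Theorem~\ref{thm:C} does not depend on Section~\ref{sect:proof}. It adapts the method of Ehrenfeucht and Mostowski~\cite{EM}, in which order-preserving maps of an indiscernible sequence extend to automorphisms. We index an approximately indiscernible sequence by elements of an ordered free group and let the variables shift it. For laws, the Roelcke precompact case of the theorem's final statement is known, since non-compact Roelcke precompact Polish groups contain non-abelian free subgroups (see~\cite{Iba}).

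Below, a \emph{neighbourhood} is a neighbourhood of the identity. For a neighbourhood $V$, we write $V^j$ for the set of products of $j$ elements of $V$, with $V^0=\{1\}$.

\begin{definition}
A subset $E$ of a Polish group $G$ is \textbf{Roelcke precompact} if for each neighbourhood $V$ there is a finite $F\subseteq G$ with $E\subseteq VFV$. The group $G$ is \textbf{locally Roelcke precompact} if it has a Roelcke precompact neighbourhood.
\end{definition}

Besides the Roelcke precompact groups, examples include the isometry group of the Urysohn space and the affine isometry groups of $\ell^2$ and of the Gurarij space~\cite[\S4]{Zie}.

\begin{fact}[{\cite[\S5]{Zie}}]\label{fact:ideal}
In a locally Roelcke precompact Polish group, the family of Roelcke precompact sets is closed under subsets, finite unions, inverses, translations, and products $(E,E')\mapsto EE'$.
\end{fact}

\begin{fact}\label{fact:notlc}
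Let $O$ be a neighbourhood in a Polish group that is not locally compact. Then there is a symmetric neighbourhood $V_0$ such that no finite union of left translates of $V_0$ covers $O$.
\end{fact}
\begin{proof}
Otherwise $O\cap O^{-1}$ is totally bounded for both the left and the right uniformity, and hence for the two-sided uniformity. A Polish group is complete for the latter, so $O\cap O^{-1}$ would have compact closure.
\end{proof}

For $E=G$, the next lemma is the known fact that Roelcke precompact groups are approximately oligomorphic~\cite{Ros,BYT}.

\begin{lemma}\label{lem:colour}
Let $G$ be a locally Roelcke precompact Polish group, $E\subseteq G$ a Roelcke precompact set, $V$ a neighbourhood, and $k\geq1$. Then the $k$-tuples from $E$ can be coloured with finitely many colours so that, whenever $\bar h$ and $\bar h'$ have the same colour, some $p\in G$ satisfies $ph_i\in h_i'V$ for all $i\leq k$.
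\end{lemma}
\begin{proof}
We first prove the following by induction on $k$.

\textbf{Claim.} For every neighbourhood $V$ there is a finite set $S$ of $k$-tuples from $G$ such that, for every $k$-tuple $\bar h$ from $E$, there are $g\in G$ and $\bar s\in S$ with $gh_i\in s_iV$ for all $i\leq k$.

For $k=1$, take $S=\{1\}$ and $g=h_1^{-1}$. To pass from $k$ to $k+1$, choose a symmetric Roelcke precompact neighbourhood $W$ with $W^2\subseteq V$, and let $S$ work for $k$ and $W$. Let $W'$ be the intersection of $W$ with all $s_iWs_i^{-1}$, for $\bar s\in S$ and $i\leq k$. This is a symmetric neighbourhood. By Fact~\ref{fact:ideal} there is a finite $F$ with
\[
\bigcup_{\bar s\in S}s_1WE^{-1}E\;\subseteq\;W'FW' .
\]
Given $h_1,\dots,h_{k+1}\in E$, choose $g$ and $\bar s\in S$ with $gh_i\in s_iW$ for $i\leq k$. Then $gh_{k+1}=(gh_1)h_1^{-1}h_{k+1}\in W'FW'$. So there are $v\in W'$ and $f\in F$ with $vgh_{k+1}\in fW'\subseteq fV$. For $i\leq k$ we have $vgh_i\in W's_iW\subseteq s_iW^2\subseteq s_iV$. Thus $S\times F$ works for $k+1$ and $V$, which proves the claim.

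Now apply the claim to a symmetric neighbourhood $W$ with $W^2\subseteq V$, and colour each tuple by some $\bar s\in S$ that works for it. If $gh_i\in s_iW$ and $g'h_i'\in s_iW$ for all $i$, then $p:=(g')^{-1}g$ satisfies $ph_i\in h_i'W^2\subseteq h_i'V$.
\end{proof}

\begin{theorem}\label{thm:roelcke}
Let $G$ be a locally Roelcke precompact Polish group that is not locally compact, and let $w\in G*F_r$ be regular. Then $\{\bar g\in G^r\mid w(\bar g)\neq1\}$ is dense in $G^r$. In particular, a Roelcke precompact Polish group with a regular mixed identity is compact.
\end{theorem}
\begin{proof}
Since we may replace $w$ by any $w^{\bar f}$, it suffices to find, in a given neighbourhood $N$, elements $p_1,\dots,p_r$ with $w(\bar p)\neq1$. Write $w$ as in~\eqref{eq:word}.

Fix a Roelcke precompact neighbourhood $O$, and take $V_0$ as in Fact~\ref{fact:notlc}. Recursively choose $h_0,h_1,\ldots\in O$ such that $h_m\notin\xi_nh_lV_0\cup\xi_n^{-1}h_lV_0$ whenever $l<m$. Since $V_0$ is symmetric,
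\begin{equation}\label{eq:separated}
h_m\notin\xi_nh_lV_0\qquad\text{for all }l\neq m.
\end{equation}
Choose a symmetric neighbourhood $V\subseteq N$ with $V^n\subseteq V_0$.

The set $E:=\{1\}\cup\xi_0O\cup\dots\cup\xi_nO$ is Roelcke precompact. To each $M=\{m_1<\dots<m_k\}\subseteq\mathbb N$ with $0\leq k\leq n+1$ we attach the tuple
\[
(1,\ \xi_0h_{m_1},\dots,\xi_nh_{m_1},\ \dots,\ \xi_0h_{m_k},\dots,\xi_nh_{m_k})
\]
of elements of $E$. We give $M$ the colour that this tuple receives in Lemma~\ref{lem:colour}, applied to $E$ and $V$. By Ramsey's theorem there is an infinite $I\subseteq\mathbb N$ such that any two subsets of $I$ of the same size $k\leq n+1$ have the same colour.

Put $u_j:=\ct(w_j)$ and $T:=\{u_0,\dots,u_n\}$. Then $u_j=x_{\iota_j}^{\epsilon_j}u_{j-1}$ for $j\geq1$, and $u_n\neq u_0=1$ because $w$ is regular. Free groups are orderable, so we may fix a linear order on $F_r$ that is invariant under left multiplication. Let $\mu\colon T\to I$ be strictly increasing, and write $z_u:=h_{\mu(u)}$ for $u\in T$.

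For $1\leq i\leq r$, let $T_i:=\{u\in T\mid x_iu\in T\}$. The map $u\mapsto x_iu$ is the increasing bijection from $T_i$ to $x_iT_i$, and the sets $\mu(T_i)$ and $\mu(x_iT_i)$ have the same colour. Hence there is $p_i\in G$ such that
\[
p_i\in V\quad\text{and}\quad p_i\,\xi_jz_u\in\xi_jz_{x_iu}V\qquad\text{for all }u\in T_i\text{ and }0\leq j\leq n.
\]
Here the first condition comes from the entry $1$ of the tuples, and it gives $p_i\in N$. As $V$ is symmetric, we also have $p_i^{-1}\xi_jz_{x_iu}\in\xi_jz_uV$ for these $u$ and $j$. So for either sign of $\epsilon_j$,
\[
p_{\iota_j}^{\epsilon_j}\,\xi_{j-1}z_{u_{j-1}}\in\xi_{j-1}z_{u_j}V\qquad(1\leq j\leq n).
\]
We claim that $w_j(\bar p)z_{u_0}\in\xi_jz_{u_j}V^j$ for all $j\leq n$. This is clear for $j=0$, and the induction step is
\[
w_j(\bar p)z_{u_0}\;\in\;\gamma_j\,p_{\iota_j}^{\epsilon_j}\,\xi_{j-1}z_{u_{j-1}}V^{j-1}\;\subseteq\;\gamma_j\xi_{j-1}z_{u_j}V^j\;=\;\xi_jz_{u_j}V^j .
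\]
If $w(\bar p)=1$, then the case $j=n$ gives $z_{u_0}\in\xi_nz_{u_n}V_0$. Since $\mu(u_0)\neq\mu(u_n)$, this contradicts~\eqref{eq:separated}.

For the last statement, a Roelcke precompact Polish group $G$ with a regular mixed identity has a compact neighbourhood $K$, by what we have just proved. Then $G=KFK$ for some finite $F$, so $G$ is compact.
\end{proof}

\begin{remark}
If $G\acts\Omega$ is oligomorphic, then the closure of the image of $G$ in $\Sym(\Omega)$ is a Roelcke precompact Polish group~\cite[\S2]{Tsa}. It has an infinite orbit, so it is not compact. A regular mixed identity of $G$ would pass to this closure by continuity. Hence Theorem~\ref{thm:roelcke} also implies Conjecture~\ref{conj}.
\end{remark}

\end{document}
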